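\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pta}{\Phi_{\tan}}
\newcommand{\pcu}{\Phi_{\operatorname{cur}}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\parskip=4pt

\title[Short sums of curve weights]{Tangent weights of Schubert varieties\\ as short sums of curve weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Kreiman proved that the tangent weights of a Schubert variety at a $T$-fixed point lie in the rational cone spanned by the weights of the $T$-invariant curves, and in the integral cone in simply laced types. We prove that in every $G/B$, and in every simply laced $G/P$, each tangent weight is a sum of at most four curve weights. Two suffice in the classical types and in $E_6$, and three in $G_2$; these values are optimal. In simply laced types, a tangent weight is itself a curve weight unless the inversion set contains a certain configuration of type $D_4$. The results hold in every characteristic.
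\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field, $X\subseteq G/P$ a Schubert variety, and $x\in X$ a fixed point of a maximal torus $T$. Two sets of roots are attached to $x$: the set $\pta$ of weights of the Zariski tangent space $T_xX$, and the subset $\pcu$ of weights of the $T$-invariant curves of $X$ through $x$.

The set $\pcu$ can be read off from the Bruhat order, by work of Carrell and Peterson \cite{Car94}. It equals $\pta$ in type $A$, by Lakshmibai and Seshadri \cite{LS}. For the other classical types there are intricate formulas for $\pta$ due to Lakshmibai (see \cite[Chapter 5]{BL}), and Polo \cite{Pol} described $\pta$ in all types by means of Demazure modules. Building on \cite{GK23}, Graham and Kreiman \cite[Theorem 1.1]{GK} proved in characteristic $0$ that every element of $\pta$ is a nonnegative rational combination of elements of $\pcu$, and a nonnegative integral combination if $G$ is simply laced. Their theorem does not control the number of terms. For one family of examples in type $D$, they found that two terms are enough \cite[Section 11.2]{GK}.

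We bound the number of terms independently of the rank, and we obtain integrality for $G/B$ in all types.

\begin{theorem}\label{t.main}
Suppose that $G$ is simply laced or that $P=B$. In every characteristic, each element of $\pta$ is a sum of at most $N$ elements of $\pcu$, with repetitions allowed, where $N$ is as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type} & A_n & B_n,\ C_n,\ D_n,\ E_6 & G_2,\ F_4,\ E_7 & E_8\\ \hline
N & 1 & 2 & 3 & 4
\end{array}
\]
In types $B_n$, $C_n$ and $F_4$, with $P$ arbitrary, twice any element of $\pta$ is a sum of at most $2N$ elements of $\pcu$.
\end{theorem}

The value of $N$ is optimal in all classical types, in $E_6$ and in $G_2$, and the first assertion fails without the hypothesis on $G$ or $P$ (see Section \ref{s.examples}). We have not determined the optimal value in $F_4$, $E_7$ and $E_8$. It is at least $2$, and we know of no example in these types which needs more.

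The second result identifies what makes $\pta$ larger than $\pcu$. Let $\Phi$ be simply laced, with roots of squared length $2$. A \textbf{cube} of a root $\gamma$ is obtained by choosing a subsystem of type $D_4$ containing $\gamma$ and taking its eight roots $\eta$ with $(\eta,\gamma)=1$. Represent $x$ by a Weyl group element of minimal length.

\begin{theorem}\label{t.cube}
Suppose that $G$ is simply laced. If $\gamma\in\pta\setminus\pcu$, then the inversion set $\Phi^+\cap x\Phi^-$ contains a cube of $\gamma$.
\end{theorem}

Type $A$ has no cubes, and neither does the inversion set of a fully commutative element, since it contains no triple $\alpha,\beta,\alpha+\beta$. Thus Theorem \ref{t.cube} includes both the theorem of \cite{LS} and \cite[Theorem 1.2]{GK}.

Related results are known for the span of the reduced tangent cone, which can be smaller than $T_xX$. Carrell \cite{Car97} placed its weights in the convex hull of $\pcu$. Carrell and Kuttler \cite{CK} showed that, outside type $G_2$, each of them is a curve weight or the average of two.

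\subsection{Outline of the proof of Theorem \ref{t.main}}
By Deodhar's criterion, membership in $\pcu$ can be tested one fundamental weight at a time. A tangent weight passes the test whenever its pairing with that weight is at most $1$. For pairing $2$ we obtain a sufficient condition from the adjoint variety of type $D$ (Proposition \ref{p.test}). Both facts use the observation, basic to \cite{Pol}, that tangent vectors lie in Demazure modules.

Theorem \ref{t.cube} is proved by induction on the length of $x$. A cube lets us split a tangent weight into two smaller tangent weights, and this settles type $D$. In type $E$ we grade the roots by their coefficient at the branch node. The main step is to show that a tangent weight of degree $3$ is a sum of two curve weights, with one exception in $E_8$ (Proposition \ref{p.three}). The remaining types are reached by folding.

\subsection{Organization of the paper}
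Section \ref{s.vertices} develops the tests for curve weights. Theorem \ref{t.cube} is proved in Section \ref{s.cubes}. Theorem \ref{t.main} is proved in Section \ref{s.ade} for simply laced groups and in Section \ref{s.fold} for the others. Section \ref{s.examples} gives the lower bounds.

\section{Tests for curve weights}\label{s.vertices}

\subsection{Notation}
We may take $G$ simply connected. Let $\Phi^+$ be the set of roots of $B$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in Bourbaki. The word \emph{positive} always refers to $\Phi^+$. Fix a generic linear function $h$ which is positive on $\Phi^+$. For a set $J$ of simple reflections, $W_J$, $\Phi_J$ and $W^J$ denote the parabolic subgroup, its roots, and the minimal representatives of $W/W_J$.

Let $w\le x$ in $W^P$, and let $X=X^w=\overline{B^-wP/P}$. Put
\[
I=I_x=\Phi^+\cap x\Phi^-,\qquad K=\{\alpha\in I: s_\alpha x\ge w\},\qquad \ct=\ct(x,w)=\pta\cap I .
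\]
If $x\Phi_P^-$ is the set of weights of $T_x(G/P)$, then
\begin{equation}\label{e.kl}
\pcu=(x\Phi_P^-\cap\Phi^-)\sqcup K,\qquad \pta=(x\Phi_P^-\cap\Phi^-)\sqcup\ct ;
\end{equation}
see \cite{Car94} and \cite[Section 8]{GK}. The preimage of $X$ in $G/B$ is the Schubert variety indexed by $w$, so $K$ and $\ct$ may be computed in $G/B$, and we do so. By \cite[Lemma A.4]{KL}, $\ct$ is the set of tangent weights of $X^w\cap BxB/B$. Hence, if $x\in W_J$, then $I$, $K$ and $\ct$ are the same for $G$ as for the Levi subgroup of $J$. In particular, we treat $E_6$ and $E_7$ inside $E_8$.

We use the lifting property of the Bruhat order: if $ys<y$ for a simple reflection $s$, then $y\ge w$ if and only if $ys\ge\min(w,ws)$, and likewise on the left.

\subsection{Vertices}
Until Section \ref{s.fold}, $\Phi$ is simply laced. The \textbf{simple roots of} $y\in W$ are the roots $-y\alpha_i$, and the \textbf{vertices of} $y$ are the dual weights $-y\omega_i$. We write $d(\alpha)=(d,\alpha)$. The vertex $d=-y\omega_i$ is \textbf{good} (for $w$) if $yW_J\ge wW_J$, where $W_J$ is the stabilizer of $\omega_i$. Otherwise it is \textbf{bad}. We need two facts.
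\begin{enumerate}
\item[(V1)] If $y\not\ge w$, then $y$ has a bad vertex whose dual simple root is negative.
\item[(V2)] If $d$ is good, $\alpha>0$ and $d(\alpha)<0$, then $s_\alpha d$ is good.
\end{enumerate}
The first is Deodhar's criterion \cite[Corollary 2.6.2]{BB}, applied to $w_0y$ and $w_0w$. The second holds because $y^{-1}\alpha>0$, so that $s_\alpha y>y$. In particular, $\gamma\in I$ lies in $K$ if and only if $s_\gamma d$ is good for every vertex $d$ of $x$.

\begin{lemma}\label{l.basic}
Let $\gamma\in\ct(x,w)$.
\begin{enumerate}
\item[(i)] If $\gamma=\alpha+\beta$ with $\alpha,\beta\in I$, then $\alpha,\beta\in\ct$.
\item[(ii)] Let $w'$ be the minimal element of $wW_J$, and let $x'\in xW_J$. If $\gamma\notin x\Phi_J$, then $\gamma\in\ct(x',w')$.
\item[(iii)] If $d$ is a vertex of $x$ and $d(\gamma)\le1$, then $s_\gamma d$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The root subgroup $U_{-\beta}$ fixes $x$ and preserves $X^w$. In a Chevalley basis, $[E_{-\beta},E_\gamma]=\pm E_\alpha$.

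(ii) The variety $X^{w'}$ contains $X^w$ and is the preimage of a subvariety of $G/P_J$. Its tangent weights outside $x\Phi_J$ are therefore the same at $x$ and at $x'$.

(iii) This is clear if $d(\gamma)=0$. Let $d=-x\omega_i$ and $d(\gamma)=1$. The Pl\"ucker coordinate of the extremal weight $s_\gamma x\omega_i$ restricts to a nonzero linear function on $U_\gamma x$. If $s_\gamma d$ were bad, this coordinate would vanish on $X^w$, and $\gamma$ would not be a tangent weight.
\end{proof}

Let $d$ be a vertex of $x$. By (ii), we may replace $x$ by any other element having the vertex $d$, provided that we replace $w$ by its minimal coset representative. This preserves the good vertices in $Wd$, and the elements of $\ct$ on which $d$ is positive remain in $\ct$. We call this \textbf{turning about} $d$.

\begin{lemma}\label{l.levi}
Write $x=zu$ with $z\in W^J$ and $u\in W_J$. There is $w'\in W_J$ such that $zv\ge w\Leftrightarrow v\ge w'$ for all $v\in W_J$, and such that $z^{-1}\gamma\in\ct(u,w')$ for all $\gamma\in\ct(x,w)\cap z\Phi_J$.
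\end{lemma}
\begin{proof}
If $z=1$, take $w'=w$. Otherwise choose a simple reflection $s$ with $sz<z$, and let $w_1=\min(w,sw)$. Then $sz\in W^J$, and $zv\ge w$ if and only if $szv\ge w_1$. The variety $X^{w_1}$ contains $X^w$ and is stable under $s$, so $s\gamma\in\ct(sx,w_1)$. Now use induction on $\ell(z)$.
\end{proof}

\subsection{Vertices of value two}
For a vertex $d$ and a root $\gamma$ with $d(\gamma)=2$, put
\[
F(d,\gamma)=\{\eta\in\Phi: d(\eta)=(\eta,\gamma)=1\}.
\]
This set is stable under $\eta\mapsto\gamma-\eta$. We call $\gamma-\eta$ the \textbf{complement} of $\eta$.

Choose an element with the vertex $d$ whose simple roots $\beta_k$, except the root $\beta_i$ dual to $d$, satisfy $(\gamma,\beta_k)\le0$. Let $\Psi$ be the subsystem spanned by the $\beta_k$ which occur in $\gamma$. Expanding $(\gamma,\gamma)=2$ shows that $(\gamma,\beta_i)=1$ and that $(\gamma,\beta_k)=0$ for the other $\beta_k\in\Psi$. Thus $\gamma$ is the highest root of $\Psi$ for this base, $d$ and $\gamma$ agree on $\Psi$, and
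\[
F(d,\gamma)=\{\eta\in\Psi:(\eta,\gamma)=1\}.
\]
Since $\gamma$ has a coefficient $2$, the type of $\Psi$ is $D$ or $E$. Hence $F(d,\gamma)$ contains a cube of $\gamma$.

Suppose that $\Psi$ has type $D$. In suitable orthonormal coordinates, $\gamma=\eps_a+\eps_b$, and $F(d,\gamma)$ is the union of the quadruples $\{\eps_a\pm\eps_l,\eps_b\pm\eps_l\}$. The cubes in $F(d,\gamma)$ are the unions of two quadruples. Call a root \textbf{thin} if it is a sum of distinct simple roots of $\Psi\cap\Phi^+$. A positive root $\pm\eps_i\pm\eps_j$ is thin unless two further indices $l$ satisfy
\begin{equation}\label{e.thin}
|h(\eps_l)|<\min\bigl(h(\pm\eps_i),h(\pm\eps_j)\bigr).
\end{equation}

\begin{proposition}\label{p.test}
Let $\gamma\in\ct$, let $d$ be a vertex of $x$ with $d(\gamma)=2$, and suppose that $\Psi$ has type $D$. Let $\gamma=\delta+\beta$, where $\delta,\beta$ are positive roots and $d(\beta)=0$. Suppose that some $\eta\in F(d,\gamma)$ satisfies
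\[
(\eta,\beta)=1,\qquad \eta>0,\qquad \beta-\eta>0,\qquad \gamma-\eta\text{ is thin}.
\]
Then $s_\delta d$ is good.
\end{proposition}
\begin{proof}
Put $\zeta=\gamma-\eta$. The orbit of $d$ under the Weyl group of $\Psi$ is $d-\gamma+\Psi$. We first show that $d-\gamma-\zeta$ is good. By turning about $d$ and applying Lemma \ref{l.levi}, we may assume for this purpose that $\Phi=\Psi$.

Then $d=\gamma$, and the corresponding $G/P$ is the variety of root lines in the Lie algebra $\mathfrak g$. The image of $x$ is $\mathfrak g_{-\gamma}$, and the image $Z$ of $X^w$ is the closure of $B^-\mathfrak g_\xi$ for some root $\xi$. We must show that $\mathfrak g_\zeta\in Z$.

As $\gamma\in\ct$, the span of $B^-\mathfrak g_\xi$ contains $[E_\gamma,E_{-\gamma}]=H_\gamma$. Hence $\xi>0$. The part of this span of weight zero lies in the span of the $H_\alpha$ with $\alpha$ in the support of $\xi$. So this support contains every simple root whose coefficient in $\gamma$ is $1$. In type $D$, these include the end nodes of the support of $\gamma$. Supports are connected, so the support of $\xi$ contains that of $\gamma$, and hence that of $\zeta$. Since $\zeta$ is thin, $\zeta\le\xi$ in the root poset. Therefore $\mathfrak g_\zeta\in Z$.

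Thus $\mu=d-2\gamma+\eta$ is good. We have $\mu(\beta-\eta)=-2$, so (V2) shows that $s_{\beta-\eta}\mu=d-2\delta-\eta$ is good. This vertex has value $-1$ on $\eta$. By (V2) again, $d-2\delta=s_\delta d$ is good.
\end{proof}

\section{Cubes in inversion sets}\label{s.cubes}

A cube of $\gamma$ has the form $\{\frac12(\gamma\pm\xi_1\pm\xi_2\pm\xi_3)\}$, where $\gamma,\xi_1,\xi_2,\xi_3$ are orthogonal roots. If $\xi_1,\xi_2$ are orthogonal roots, and $\eta$, $\eta+\xi_1$, $\eta+\xi_2$, $\eta+\xi_1+\xi_2$ are roots whose complements in $\gamma$ are roots, then these eight roots form a cube.

\subsection{Coordinates for $E_8$}\label{ss.coord}
Given a vertex $d$, call $d(\alpha)$ the \textbf{degree} of $\alpha$. For $a>0$, the roots of degree $a$ form one orbit of the stabilizer of $d$.

Let $d$ be conjugate to $\omega_4$ in $E_8$. Take three alphabets, of sizes $2$, $3$ and $5$. The roots of degree $0$ are the differences of two letters of one alphabet. A root of degree $a$, $1\le a\le6$, is a triple of multisets of size $a$, one from each alphabet, such that the multiplicities of any two letters of one alphabet differ by at most $1$. Addition is union of multisets; for example,
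\[
(12,12,12)+(1,3,3)=(112,123,123).
\]
Restricting the third alphabet to three or four letters gives $E_6$ or $E_7$. The function $h$ is a sum of contributions of the letters.

If $d$ is conjugate to $\omega_5$, the same description holds with two alphabets, of sizes $5$ and $4$, and with multisets of sizes $2a$ and $a$.

\subsection{Proof of Theorem \ref{t.cube}}

\begin{lemma}\label{l.heavy}
Let $d$ be a vertex and $\gamma$ a positive root of degree $a\ge2$. Suppose that $h(\zeta)<h(\gamma)$ for all roots $\zeta$ of degree $1$. Then $\gamma$ has a cube consisting of positive roots of positive degree.
\end{lemma}
\begin{proof}
If $a=2$, then every element of $F(d,\gamma)$ is the complement of a root of degree $1$, and so is positive. This set contains a cube.

Let $a\ge3$, so that $\Phi=E_8$. If $d$ is conjugate to $\omega_i$ with $i\ne4$, then the roots of degree $1$ are the weights of one of the following modules.
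\[
\begin{array}{c|ccccc}
i&2&7&3&6&5\\ \hline
\text{module}&\Lambda^3\mathbf 8&\mathbf{27}\otimes\mathbf 2&\mathbf 2\otimes\Lambda^2\mathbf 7&\mathbf{16}\otimes\mathbf 3&\Lambda^2\mathbf 5\otimes\mathbf 4\\
\text{largest }a&3&3&4&4&5
\end{array}
\]
On restriction to a Levi subsystem, the first two contain $\mathbf 2\otimes\mathbf 3\otimes\mathbf 3$, and the last three contain $\mathbf 2\otimes\mathbf 3\otimes\mathbf 4$. These weights generate a subsystem $E_6$ or $E_7$, graded by its branch node. If $a\le4$, then a conjugate of this subsystem under the stabilizer of $d$ contains $\gamma$. So we may use the three alphabets, except when $i=a=5$.

Number the letters so that $\gamma$ is as in the table below, and so that letters of one alphabet with equal multiplicity in $\gamma$ are in decreasing order of $h$. The symbol $[i|j]$ denotes an independent choice of $i$ or $j$. The roots in each entry of the second column, together with their complements, form a cube. Let $\beta_j$ be the root of degree $j$ in these cubes on which $h$ is least.
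{\small
\[
\begin{array}{l|l|l|l}
\gamma&\text{cube}&\beta_j&\zeta_j\\ \hline
(112,123,123)&(1,[1|2],[1|2])&\beta_1=(1,2,2)&(2,1,1)\\ \hline
(1122,1123,1234)&([1|2],1,[1|2])&\beta_1=(2,1,2)&(1,2,1)\\
&(12,1[2|3],[1|2][3|4])&\beta_2=(12,13,24)&\\ \hline
(11122,11223,&(1,[1|2],[1|2])&\beta_1=(1,2,2)&(2,1,1)\\
\quad 12345)&(12,12,[1|2][3|4])&\beta_2=(12,12,24)&(1,3,1)\\
&&\beta_3=(112,123,245)&\\ \hline
(111222,112233,&([1|2],[1|2],5)&\beta_1=(2,2,5)&(1,1,1)\\
\quad 123455)&(12,1[2|3],[1|2]5)&\beta_2=(12,13,25)&(1,2,1)\\
&(12[1|2],123,[1|2][3|4]5)&\beta_3=(122,123,245)&\\
&&\beta_4=(1122,1233,2345)&\\ \hline
(1122334455,&([1|2][3|4],4)&\beta_1=(24,4)&(13,1)\\
\quad 12344)&(123[4|5],[1|2]4)&\beta_2=(1235,24)&(12,1)\\
&&\beta_3=(123455,234)&
\end{array}
\]}%
For $1\le j\le(a-1)/2$, comparison of letters gives $h(\beta_j+\beta_{a-1-j}+\zeta_j)\ge h(\gamma)$. The hypothesis then yields
\[
h(\beta_j)+h(\beta_{a-1-j})>0\quad(1\le j\le a-2),\qquad h(\beta_{a-1})>0 .
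\]
Let $j$ be least with $\beta_j>0$. These inequalities show that $\beta_{a-j}>0$. So the cube in degrees $j$ and $a-j$ is positive.
\end{proof}

Theorem \ref{t.cube} follows from (V1) and the next proposition.

\begin{proposition}\label{p.cube}
Let $\gamma\in\ct$, and let $d$ be a vertex of $x$ such that $s_\gamma d$ is bad. Then $\gamma$ has a cube consisting of positive roots $\eta$ with $d(\eta)>0$. This cube lies in $I$, and it lies in $F(d,\gamma)$ if $d(\gamma)=2$.
\end{proposition}
\begin{proof}
We use induction on $\ell(x)$. By Lemma \ref{l.basic}(iii), $d(\gamma)\ge2$. Turning about $d=-x\omega_i$, we may assume that $x$ is minimal in its coset. Then $I=\{\eta>0:d(\eta)>0\}$, and $\alpha=-x\alpha_i$ is the only positive simple root of $x$. Hence $\alpha$ maximizes $h$ among the roots of degree $1$.

If $s_\gamma\alpha<0$, then $s_\gamma\alpha=\alpha-\gamma$, and Lemma \ref{l.heavy} applies. Otherwise $s_\gamma xs_i<s_\gamma x$. With $w'=\min(w,ws_i)$, the lifting property gives $s_\gamma xs_i\not\ge w'$, and Lemma \ref{l.basic}(ii) gives $\gamma\in\ct(xs_i,w')$. By (V1) and induction, $\gamma$ has a cube in $I_{xs_i}\subset I$.
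\end{proof}

\section{Sums of curve weights in simply laced types}\label{s.ade}

For $\gamma\in\ct$, let $n(\gamma)$ be the least number of elements of $K$ with sum $\gamma$, or $\infty$ if there is no such sum. In this section we prove that $n(\gamma)\le N$. By \eqref{e.kl}, this gives Theorem \ref{t.main} for simply laced $G$.

A \textbf{splitting} of $\gamma$ is an expression $\gamma=\alpha+\beta$ with $\alpha,\beta\in I$. By Lemma \ref{l.basic}(i), both parts lie in $\ct$, and $n(\gamma)\le n(\alpha)+n(\beta)$.

\subsection{Types $A$ and $D$}
In type $A$ we have $\ct=K$, by Theorem \ref{t.cube}.

\begin{proposition}\label{p.D}
In type $D_n$, choose coordinates with $x\Phi^-=\{\eps_i\pm\eps_j:i<j\}$. If $\gamma\in\ct\setminus K$, then there are $a<b<l<n$ such that $\gamma=\eps_a+\eps_b$ and $\eps_a+\eps_l,\ \eps_b-\eps_l\in K$.
\end{proposition}
\begin{proof}
By Proposition \ref{p.cube}, $\gamma=\eps_a+\eps_b$ with $a<b$, and the set
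\[
L=\{l>b:|h(\eps_l)|<\min(h(\eps_a),h(\eps_b))\}
\]
has at least two elements. Let $l$ be the second largest. Then $\eps_a+\eps_l$ and $\eps_b-\eps_l$ lie in $\ct$, and the latter lies in $K$ by Lemma \ref{l.basic}(iii). If the former did not, Proposition \ref{p.cube} would give two elements of $L$ larger than $l$.
\end{proof}

\subsection{Type $E$: preliminaries}\label{ss.E}
Let $\Phi=E_8$. We use the coordinates of Section \ref{ss.coord} for $d_0=-x\omega_4$, and degrees refer to $d_0$. The letters of the second alphabet $R$ are called \textbf{rows}, and those of the third are called \textbf{columns}. A letter $u$ \textbf{precedes} $v$ if $v-u\in x\Phi^-$. Each vertex of $x$ counts the letters of a root which lie in a fixed final segment of one alphabet. So, by Lemma \ref{l.basic}(iii), the elements of $\ct$ of degree $0$ or $1$ lie in $K$.

A splitting is \textbf{proper} if both parts have positive degree. A cube is \textbf{flat} if it consists of $a-s$, $a-s'$, $b-s$, $b-s'$ and their complements, for four distinct columns $a,b,s,s'$.

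\begin{lemma}\label{l.split}
Let $\gamma\in\ct\setminus K$.
\begin{enumerate}
\item[(i)] A cube of $\gamma$ in $I$ contains a proper splitting or is flat. Flat cubes occur only in degrees $2$ and $3$.
\item[(ii)] If $\gamma$ has degree $2$, then $n(\gamma)\le2$.
\item[(iii)] If $\gamma$ has degree $3$ and $n(\gamma)\ge3$, then $\gamma$ has two proper splittings whose parts of degree $1$ have different columns.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the cube contains no proper splitting, then only one of $\xi_1,\xi_2,\xi_3$ has nonzero degree. Four roots of the cube then have degree $0$ and span a subsystem $A_3$, so the cube is flat. The columns $a,b$ occur in $\gamma$ more often than $s,s'$, which forces degree $2$ or $3$.

(ii), (iii) We first note that a cube in $I$ of a root of degree $3$, if it is not flat, contains two roots of degree $1$ with different columns. Indeed, up to sign and order, the degrees of the $\xi_i$ are $(1,0,0)$, $(1,1,1)$ or $(2,1,0)$. In the first two cases the cube contains two orthogonal roots of degree $1$. They have the same first letter, so their columns differ. In the last case, $\xi_3$ is the difference of two roots of the cube of degree $1$, and also of two of degree $0$. The latter involve no rows, so the former have different columns.

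Now let $\gamma$ have degree $2$ or $3$, and suppose that $n(\gamma)\ge3$. It suffices to find the splittings in (iii), or one proper splitting in degree $2$. By Theorem \ref{t.cube} and the above, we may assume that $\gamma$ has a flat cube in $I$. Choose a splitting $\gamma=(a-s)+\gamma'$, with $a,s$ columns, such that $h(\gamma')$ is least. Then $\gamma'\notin K$, so $\gamma'$ has a cube in $I$.

If this cube were flat, it would contain a splitting $\gamma'=(b-t)+\gamma''$ with $b=s$ (in degree $2$) or $t=a$ (in degree $3$). Then $\gamma-\gamma''$ would be a difference of columns lying in $I$, against the choice of $\gamma'$. So $\gamma'$ has the required proper splittings. Adding $a-s$ to the part which contains $s$ gives those of $\gamma$.
\end{proof}

Call the letters of the first alphabet $1$ and $2$, in either order. There are vectors $e_u$, indexed by the eight rows and columns, such that, writing $e_{uvw}=e_u+e_v+e_w$ and $R=\{k,l,m\}$,
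\[
(1,k,a)=e_a-e_k,\quad (2,m,a)=e_{akl},\quad (12,lm,ab)=e_{abk},\quad (112,klm,abc)=e_{abc}.
\]
This is the usual model of $E_8$ built on $A_7$. For a set $S$ of these letters with $3\le|S|\le7$, let $d_S$ be the vertex with $d_S(e_u)=0$ for $u\in S$ and $d_S(e_u)=1$ otherwise.

Each ordering $u_1,\dots,u_8$ of the letters defines an element of $W$ with simple roots $e_{u_1u_2u_3}$ and $e_{u_{j+1}}-e_{u_j}$. Five of its vertices are the $d_{\{u_1,\dots,u_j\}}$. The other three have value at most $1$ on every root $e_{u_1vw}$.

Let $\delta=e_{abk}$ have degree $2$. A vertex of $x$ with value $2$ on $\delta$ is of one of two kinds. It is either $d_S$, where $S$ consists of $R$ and of columns preceding $a$ and $b$, or the vertex $d^k$ which counts the rows $l,m$. For any $S$ containing $k$ but neither $a$ nor $b$, the quadruples of $F(d_S,\delta)$ are
\[
A_u=\{e_a-e_u,\ e_b-e_u,\ e_{aku},\ e_{bku}\},\qquad u\in S\setminus\{k\}.
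\]
The quadruples of $F(d^k,\delta)$ are
\[
B_v=\{e_v-e_l,\ e_v-e_m,\ \delta-e_v+e_l,\ \delta-e_v+e_m\},\qquad v\in\{a,b,k\}.
\]
Note that $A_l\cup A_m=B_a\cup B_b$. If $\delta\in\ct$ and $s_\delta d$ is bad, then two of the quadruples of $F(d,\delta)$ are positive, by Proposition \ref{p.cube}.

\subsection{Type $E$: degree three}
A root $\gamma\in\ct$ of degree $3$ is \textbf{exceptional} if it has a flat cube in $I$ and its two missing columns are the first two columns.

\begin{proposition}\label{p.three}
If $\gamma\in\ct$ has degree $3$ and is not exceptional, then $n(\gamma)\le2$.
\end{proposition}
\begin{proof}
Suppose that $n(\gamma)\ge3$. Put $h_u=h(e_u)$. Write $\gamma=e_{fcc'}$, where $f$ precedes $c$ and $c'$, and $h_{c'}<h_c$. Let $s,s'$ be the missing columns. For a column $r$ of $\gamma$ and a row $k$, call $(r,k)$ a \emph{cell} if $e_r-e_k$ and its complement are positive, that is, if
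\[
0<h_r-h_k<h(\gamma).
\]
In this case $e_r-e_k\in K$, so the complement lies in $\ct\setminus K$. We will find a cell whose complement lies in $K$, a contradiction.

\emph{Step 1: producing cells.} Let $\{r,r'\}=\{c,c'\}$, and suppose that there is a cell $(r,k)$. Choose it with $h_k$ least, and let $\delta=e_{fr'k}$ be the complement. Some vertex $d$ of $x$ has $s_\delta d$ bad.

Suppose that $d=d^k$. The quadruple $B_k$ is not positive, since otherwise $(r,l)$ would be a cell with $h_l<h_k$. So $A_l$ and $A_m$ are both positive.

Suppose that $d=d_S$. Then $S\subseteq R\cup\{s,s'\}$. The two positive quadruples are not $A_s$ and $A_{s'}$: otherwise $s,s'$ would precede $f$, and adding $e_r-e_k$ to the roots of degree $2$ in $A_s\cup A_{s'}$ would give a flat cube of $\gamma$ in $I$.

In either case $A_l$ is positive for some row $l\ne k$. It follows that $(f,l)$ and $(r',l)$ are cells.

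\emph{Step 2: choosing the cell.} By Lemma \ref{l.split}(iii), Step 1 applies to one of $c,c'$, and hence to both. So there are cells $(f,l),(c,l)$ and cells $(f,l'),(c',l')$. If $h_f<h_c$, put $(a,b)=(f,c')$. Otherwise $h_{c'}<h_c<h_f$, so $(c,l')$ is a cell, and we put $(a,b)=(c',f)$. In both cases some row forms a cell with both $a$ and $c$.

Let $(c,k)$ be the cell in column $c$ with $h_k$ least. Then
\begin{equation}\label{e.choice}
h_k<h_a<h_c,\qquad e_{abl}<0\ \text{ for every row $l$ with }h_l<h_k .
\end{equation}
Put $\delta=e_{abk}$ and $\beta=e_c-e_k$. We show that $s_\delta d$ is good for every vertex $d$ of $x$ with $d(\delta)=2$. This proves that $\delta\in K$.

\emph{Step 3: the vertex $d^k$.} Suppose that $s_\delta d^k$ is bad. By Step 1, $A_l$ is positive for a row $l\neq k$. Hence $e_{abl}=e_{bkl}+(e_a-e_k)>0$, and \eqref{e.choice} gives $h_k<h_l<h_a<h_c$.

We have $d^k(\gamma)=2$ and $d^k(\beta)=0$. The system $\Psi$ for $(d^k,\gamma)$ has type $D_5$, with coordinates in which $\gamma=\eps_l+\eps_m$ and $e_v-e_u=\eps_u-\eps_v$ for $u\in\{l,m\}$ and $v\in\{a,b,c\}$. Take $\eta=e_c-e_l$. Then $\eta$ and $\beta-\eta=e_l-e_k$ are positive. Since $h(\eps_l)>h(\eps_a)>h(\eps_c)$, the root $\gamma-\eta=\eps_m+\eps_c$ is thin, by \eqref{e.thin}. By Proposition \ref{p.test}, $s_\delta d^k$ is good after all.

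\emph{Step 4: auxiliary vertices.} It remains to treat a vertex $d_{S_0}$ of $x$, where $S_0$ consists of $R$ and of columns preceding $f$. Call a vertex $d$ \emph{safe} if $s_\delta d$ is good for $w'$ whenever $d$ is a vertex of some $x'\ge w'$ with $\gamma,\delta\in\ct(x',w')$. Let $k\in S\subseteq S_0$ with $|S|\ge3$. We claim that $d=d_{S\cup\{c\}}$ is safe.

We have $d(\gamma)=2$ and $d(\beta)=0$. The system $\Psi$ has type $D$, with coordinates $\eps_u=e_u+\frac12e_c$ for $u\in S\cup\{a,b\}$, and $\gamma=\eps_a+\eps_b$. Let
\[
L=\{u\in S:|h(\eps_u)|<\min(h(\eps_b),h(\eps_k))\}.
\]
If $|L|\le1$, then $\eps_b+\eps_k$ is thin, and Proposition \ref{p.test} applies with $\eta=e_a-e_k$, by \eqref{e.choice}.

Suppose that $|L|\ge2$. The set $L$ does not contain both $s$ and $s'$. Otherwise the roots $\eps_a\pm\eps_u$ and $\eps_b\pm\eps_u$, for $u=s,s'$, would form a flat cube in $I$, and $\gamma$ would be exceptional. So $L$ contains a row. Choose a row $l\in L$ with $|h(\eps_l)|$ least, and take $\eta=e_{bcl}=\eps_b+\eps_l>0$. Then $\gamma-\eta=\eps_a-\eps_l$ is thin, since only the column in $L$, if there is one, can satisfy \eqref{e.thin}. Also $h_l<h_k$, so \eqref{e.choice} gives $h(e_{bkl})<h(e_{abl})<0$. Thus $\beta-\eta=-e_{bkl}>0$. Proposition \ref{p.test} proves the claim.

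\emph{Step 5: the vertices $d_S$.} For the same sets $S$, we prove that $d_S$ is safe, by induction on $|S|$. The case $S=S_0$ finishes the proof.

Suppose that $s_\delta d_S$ is bad for a pair $(x',w')$ as above. Then $A_u$ is positive for some $u\in S\setminus\{k\}$, so $h_u<h_a<h_c$. Order the eight letters as follows: first $S$, beginning with $k$ and ending with $u$; then $c,a,b$; then the rest. Turning about $d_S$, we may assume that $x'$ is the element defined by this ordering.

The simple root dual to $d_S$ is $e_c-e_u$, which is positive and fixed by $s_\delta$. By (V1), applied to $s_\delta x'$, there is a vertex $d'\ne d_S$ of $x'$ with $s_\delta d'$ bad. By Lemma \ref{l.basic}(iii), $d'(\delta)\ge2$. So $d'$ is $d_{S\cup\{c\}}$, or $d_{S'}$ with $k\in S'\subsetneq S$. These vertices are safe, a contradiction.
\end{proof}

\subsection{Type $E$: higher degrees}

\begin{proposition}\label{p.high}
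Let $\gamma\in\ct$. If $\gamma$ has degree at most $4$, then $n(\gamma)\le3$. In all cases $n(\gamma)\le4$.
\end{proposition}
\begin{proof}
Let $\alpha$ be exceptional. Its flat cube gives splittings $\alpha=(a-s)+\alpha'$, with two choices of the column $a$, and with $s$ either of the missing columns. The root $\alpha'$ is not exceptional, so $n(\alpha)\le3$. In a proper splitting $\gamma=\alpha+\beta$ we may also \emph{transfer} $a-s$ from $\alpha$ to $\beta$, provided that $\beta$ contains $s$ and not $a$.

We may now assume that $\gamma\notin K$ has degree at least $4$. By Theorem \ref{t.cube} and Lemma \ref{l.split}(i), it has a proper splitting.

\emph{Degree $4$.} Given a splitting of type $3+1$, a transfer, if needed, makes the first part non-exceptional, so $n(\gamma)\le3$. Given a splitting $\delta+\delta'$ of type $2+2$, let $\delta$ contain the first of the four columns of $\gamma$. Then $\delta$ has no flat cube in $I$. If $\delta\in K$, then $n(\gamma)\le3$. Otherwise $\delta$ has a proper splitting. One of its parts has inner product $-1$ with $\delta'$, and this gives a splitting of $\gamma$ of type $3+1$.

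\emph{Degree $5$.} A splitting of type $4+1$ gives $n(\gamma)\le4$. So does one of type $3+2$, after a transfer if needed.

\emph{Degree $6$.} Let $u$ be the repeated column of $\gamma$. If a root of degree between $1$ and $5$ contains $u$, then its complement in $\gamma$ is a root. We consider the three types of proper splitting.

(a) \emph{Type $3+3$.} If one part is exceptional, make a transfer with $a\ne u$. Each part then contains one of the first two columns, so neither is exceptional. Hence $n(\gamma)\le4$.

(b) \emph{Type $4+2$.} Choose such a splitting $\gamma=\gamma'+\delta$ with $h(\delta)$ least, and write $\delta=(12,lm,ua)$. We may assume that neither part lies in $K$. By minimality, the cube of $\delta$ from Proposition \ref{p.cube} involves neither $B_k$ nor any $A_s$ with $s$ a column. So it is $A_l\cup A_m$. In particular, $(1,l,u)$ and $(1,m,u)$ are parts of splittings of $\delta$.

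Take a proper splitting $\gamma'=\alpha+\alpha'$ with $u$ in $\alpha'$. If $\alpha'$ has degree $3$, we are in case (a). If $\alpha'$ has degree $2$, then $\alpha$ misses a row $q\in\{l,m\}$, and $\alpha+(1,q,u)$ puts us in case (a).

If $\alpha'$ has degree $1$, then its row is $k$. We may assume that $\alpha\notin K$, since otherwise $n(\gamma)\le4$. If $\alpha$ has a flat cube in $I$, then this cube has a root of degree $3$ containing $u$, and we are in case (a). Otherwise $\alpha$ has a splitting with a part of degree $2$. Adding to that part one of $\alpha'$, $(1,l,u)$, $(1,m,u)$ puts us in case (a).

(c) \emph{Type $5+1$.} We may assume that the part of degree $5$ is not in $K$. It then has a proper splitting $\alpha+\alpha'$ with $u$ in $\alpha'$. If $\alpha'$ has degree at least $2$, we are in case (a) or (b). Otherwise $\alpha$ has degree $4$, and we may assume that $\alpha\notin K$. One part of a proper splitting of $\alpha$ has inner product $-1$ with $\alpha'$. Its sum with $\alpha'$ puts us in case (a) or (b).
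\end{proof}

The roots of $E_7$ have degree at most $4$. Those of $E_6$ have degree at most $3$ and involve only the first three columns, so none is exceptional. This completes the proof of Theorem \ref{t.main} in simply laced types.

\section{Sums of curve weights in the other types}\label{s.fold}

Realize $G$, of type $B_n$, $C_n$, $F_4$ or $G_2$, as the fixed group of a pinned automorphism of a group $\wt G$ of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$ respectively \cite{Ste}. Then $W\subset\wt W$, with the induced Bruhat order. Each root of $G$ is the restriction of an orbit of mutually orthogonal roots of $\wt G$, its \textbf{lifts}, and its reflection is the product of theirs. Long roots have a single lift.

Let $\wt K$ and $\wt\ct$ be the sets defined by $w\le x$ in $\wt G$. A long root lies in $K$ if and only if its lift lies in $\wt K$. The variety $X^w$ is contained in the corresponding Schubert variety of $\wt G$, and a root vector of $G$ is a signed sum of the root vectors of the lifts. So the lifts of any $\gamma\in\ct$ lie in $\wt\ct$.

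We will use a standard property of a reflection subgroup $W'$ with roots $\Phi'$. If $x_0$ is minimal in $W'x_0$, then $v\mapsto vx_0$ preserves the Bruhat order, and $I_{vx_0}\cap\Phi'$ is the set $I_v$ computed in $W'$. Taking $\Phi'$ of type $A_2$ shows that the parts of a splitting of an element of $\wt K$ lie in $\wt K$.

\subsection{Short roots}
The next lemma is related to the orthogonal $B_2$-pairs of \cite{CK}.

\begin{lemma}\label{l.short}
Let $G$ have type $B_n$, $C_n$ or $F_4$, and let $\gamma\in I\setminus K$ be a short root whose lifts lie in $\wt K$. Then $\gamma=\mu+\eps$, where $\mu\in K$ is long, and $\eps$ is short and lies in $K$ or in $x\Phi^-\cap\Phi^-$. Moreover $\gamma+\eps\in I$.
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of $\pm\gamma$ and the short roots $\eps$ such that both $\gamma\pm\eps$ are roots. It is the set of short roots of a subsystem of type $B$. Put
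\[
E=\{\gamma\}\cup\{\eps\in\Sigma:\ \eps,\ \gamma-\eps\in x\Phi^-\},
\]
and choose $\eps\in E$ with $|h(\eps)|$ least. If $\eps\ne\gamma$, then $\mu=\gamma-\eps$ and $\gamma+\eps$ lie in $I$. We prove two statements for all short $\gamma$ with lifts in $\wt K$:
\begin{equation}\label{e.two}
\eps=\gamma\ \Longrightarrow\ \gamma\in K,\qquad\qquad \eps<0\ \Longrightarrow\ \mu\in K .
\end{equation}
These suffice. Indeed, if $\eps>0$ and $\eps\ne\gamma$, then the lifts of $\mu$ and $\eps$ lie in $\wt K$. The first statement then applies to $\eps$, whose set $E$ is contained in that of $\gamma$.

Let $\Psi$ be spanned by the simple roots of $x$ which occur in $\gamma$. Suppose first that $\Psi\cap\Sigma=\pm E$. By Lemma \ref{l.levi} for $\wt G$, we may assume that $\Phi=\Psi$. One of $\pm\eps$ is then the lowest positive root in $\Sigma$. By inspection of the root systems, it is a sum of short simple roots. So its two lifts have disjoint supports. Let $t_1,t_2$ be their reflections. Every standard maximal parabolic subgroup $M$ of $\wt W$ contains one of them, say $t_1$. By Deodhar's criterion on the left, it suffices to compare cosets of each $M$.

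If $\eps=\gamma$, then $Ms_\gamma x=Mt_2x\ge Mw$. If $\eps<0$, put $t=s_{\gamma+\eps}$. Then $t_1,t,t_2$ are the simple reflections of a reflection subgroup of type $A_3$, and $x=tt_1t_2tx_0$ with $x_0$ minimal in its coset. For one lift $\wt\gamma$ of $\gamma$ we have $s_{\wt\gamma}x=tt_1tx_0=t_1tt_1x_0$. Hence
\[
s_\mu x=tt_1t_2x_0\ \ge\ tt_1x_0=t_1s_{\wt\gamma}x,
\]
and $Ms_\mu x\ge Ms_{\wt\gamma}x\ge Mw$. This proves \eqref{e.two} when $\Psi\cap\Sigma=\pm E$.

That equality fails only in type $F_4$, when $\gamma$ has coefficients $1111$ or $1121$ in the simple roots of $x$. Then $E$ is $\{0011,0111,1111\}$ or $\{0001,0121,1121\}$. By Deodhar's criterion, we may fix $i$ and assume that $w\in W^J$, where $W_J$ is the stabilizer of $\omega_i$. The relations $\sigma x\ge w$, for $\sigma\in\wt W$, then depend only on $xW_J$.

If $i=1,2$, multiply $x$ on the right by $s_4$ or $s_3s_4$, so that $\gamma$ becomes $1110$. This does not change $E$. If $i=3,4$, replace $x$ by $xs_1$, so that $\gamma$ becomes $0111$ or $0121$. This removes from $E$ only the former root $\gamma-1000$, and if that root is $\eps$, then $s_\mu x=xs_1\ge w$. In all other cases we are reduced to the situation already treated.
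\end{proof}

\subsection{End of the proof of Theorem \ref{t.main}}
First let $P=B$, so that $\pcu=K\cup(x\Phi^-\cap\Phi^-)$. Let $\gamma\in\ct$. Outside type $G_2$, a root with lifts in $\wt K$ is a sum of at most two curve weights, by Lemma \ref{l.short}.

\emph{Type $C_n$.} Here $\wt\ct=\wt K$, and we are done.

\emph{Type $B_n$.} By Proposition \ref{p.D}, an element of $\wt\ct\setminus\wt K$ is a sum of two elements of $\wt K$ which do not involve $\eps_{n+1}$. These are lifts of long roots.

\emph{Type $F_4$.} The automorphism exchanges the three rows with the three columns of $E_6$, which we identify accordingly. Let $\wt\gamma\in\wt\ct\setminus\wt K$.

Suppose that $\wt\gamma=(12,lm,ab)$. Choose $t\in\{l,m\}\cap\{a,b\}$. At most one column precedes $a$ and $b$, so by Section \ref{ss.E} one of $A_l,A_m,B_a,B_b$ is positive. Each of these contains a root $(p,t,t)$, which is the lift of a long root. This root and its complement lie in $\wt K$. So $\gamma$ is a sum of at most three curve weights, and of two if $\gamma$ is long.

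Suppose that $\wt\gamma=(112,123,123)$. By the previous case, it suffices to find a splitting with a part $(1,t,t)$. At most one root of degree $0$ occurs in a splitting of $\wt\gamma$. So, as in the proof of Lemma \ref{l.split}, the roots $(1,q,r)$ in a cube of $\wt\gamma$ fill a $2\times2$ block or a transversal of the $3\times3$ array. A block meets the diagonal. Pull $h$ back from $G$, so that $h(1,q,r)=g_q+g_r$ for some numbers $g_1,g_2,g_3$. A transversal missing the diagonal gives $0<g_q+g_r<h(\gamma)$ for all $q\ne r$. Then $0<2g_t<h(\gamma)$ for the middle value $g_t$, as required.

\emph{Type $G_2$.} Let $a$ and $b$ be the short and long simple roots of $x$. If $\ell(x)\le\ell(w)+1$, then $X^w$ is smooth at $x$, by normality, and $\ct=K$. Otherwise $xs\ge w$ for both simple reflections $s$, so $a,b\in\pcu$. This handles $a$, $b$, $a+b$ and $2a+b$. If $3a+b\in\ct$, then its lift lies in $\wt K$, by Lemma \ref{l.basic}(iii). If $3a+2b\in\ct\setminus K$, then Theorem \ref{t.cube} for $D_4$ shows that $b+(3a+b)$ is a splitting. Both parts lie in $K$, by Lemma \ref{l.basic} for $D_4$.

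Finally, let $P$ be arbitrary, in type $B_n$, $C_n$ or $F_4$. The only summands used above which can fail to be curve weights in $G/P$ are the negative roots $\eps\notin x\Phi_P^-$ in the expressions $\gamma=\mu+\eps$ of Lemma \ref{l.short}. For such a root, $s_\eps x\in xW_P$. Put $\nu=s_\eps\mu=\gamma+\eps\in I$. Since $s_\mu\eps=\gamma\in x\Phi^-$, we have $s_\eps s_\mu x>s_\mu x\ge w$. As $s_\nu x\in s_\eps s_\mu xW_P$ and $w\in W^P$, it follows that $\nu\in K$. After doubling, we may therefore replace $2(\mu+\eps)$ by $\mu+\nu$. \qed

\section{Examples}\label{s.examples}

The following examples, valid in every characteristic, prove the claims of optimality made in the introduction. In each of them $x=w_0$, which acts by $-1$. In the open cell around $w_0$, the divisor $X^{s_i}$ is defined by a function whose weight is, up to sign, $2\omega_i$. If $2\omega_i$ is not a root, then this function has no linear term, and $\pta=\Phi^+$.

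\begin{example}
In type $D_4$, let $w=s_2$. Here $\omega_2$ is the highest root $\theta$, so $\theta\in\pta$. But $s_\theta w_0=s_1s_3s_4\not\ge s_2$, so $\theta\notin\pcu$. Regarding $D_4$ as a Levi subsystem, we see that one summand does not suffice in types $D$ and $E$.
\end{example}

\begin{example}
In type $B_2$, let $w=s_1$. Here $\omega_1=\eps_1$, so $\eps_1\in\pta$, while $s_{\eps_1}w_0=s_2\not\ge s_1$. Thus one summand does not suffice in types $B$, $C$ and $F_4$.

The image of $X^w$ in the three-dimensional quadric $G/P$ is the familiar quadric cone. At its vertex, $\pcu=\{\eps_1\pm\eps_2\}$, and $\eps_1$ is a tangent weight. So the factor $2$ in the last assertion of Theorem \ref{t.main} cannot be removed.
\end{example}

\begin{example}
In type $G_2$, let $a$ and $b$ be the short and long simple roots, and let $w=w_0s_as_bs_a$. Then
\[
\pcu=\{\gamma>0:s_\gamma\le s_as_bs_a\}=\{a,\ b,\ 3a+b\}.
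\]
The group $U_{-a}$ fixes $x$, and $[E_{-a},E_{3a+b}]=\pm E_{2a+b}$. Hence $2a+b\in\pta$. Its only expression as a sum of curve weights is $a+a+b$, so three summands are needed.
\end{example}

\end{document}
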